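\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\CE}{\mathcal E}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\Alg}{\mathtt{Alg}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\coker}{\operatorname{Coker}}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{exa}[subsubsection]{Example}

\begin{document}

\title{Algebras over cofibrant operads: an elementary proof of Hinich's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Fix a commutative ring $k$ and a cofibrant operad $\CO$ in complexes of
$k$-modules. Hinich proved in~\cite[Thm.~3.1]{voa} that freely adjoining
elements $w$ and $v=dw$ to an arbitrary $\CO$-algebra $A$ does not change
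its cohomology. It follows that $\CO$-algebras form a closed model category
(CMC) whose weak equivalences are the quasi-isomorphisms and whose
fibrations are the surjections.

In this note we prove the theorem by linear algebra (see
Theorem~\ref{main}). The point is that the differential of $\CO$ can be
ignored. The differentials of $\CO$ and of $A$ preserve the number of
occurrences of $v$ in a monomial. Therefore the naive homotopy, which
replaces $v$ with $w$ in the first of the adjoined arguments, is correct up
to a nilpotent error. To define this homotopy one needs only the underlying
graded operad of $\CO$.

\subsection{Earlier proofs}
The proof in~\cite{voa} describes the enlarged algebra by marked trees and
filters it by a well-ordered set of functions $\mathbb N\to\mathbb N$ which
record the stages at which the generators of $\CO$ were attached.
Spitzweck~\cite{sp} extended the theorem to monoidal model categories by an
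analysis of pushouts.

The shortest proof we know of is due to Berger and
Moerdijk~\cite[Sect.~4]{bm} and to Berger and Fresse~\cite[3.1]{bf}. One
makes an $E_\infty$-operad $\CE$ act on the cochains of the interval, splits
the map $\CE\otimes\CO\to\CO$ by the lifting property of $\CO$, builds path
objects for $\CO$-algebras, and applies Quillen's path object argument.
Johnson and Yau~\cite[Sect.~6]{jy}, working with props, lift instead against
an acyclic fibration of endomorphism objects of diagrams; see
also~\cite{fr}.

All these arguments use that the differential of $\CO$ is built up cell by
cell, either directly or through the lifting property. The proof below needs
no induction on cells, no trees, no lifting, no $E_\infty$-operad and no
path objects. Since it asks nothing of the differential, it also applies to
operads which are not cofibrant, such as the Barratt--Eccles operad.

\subsection{What is borrowed}
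The reduction to a retract in~\ref{retract} is Hinich's, and so is the plan
of describing the enlarged algebra first as a graded module~\cite[3.2,
3.3]{voa}. The description we use is the asymmetric case of the usual
enveloping operad formula, see~\cite[Sect.~6]{man}; we prove it from scratch.
Operads which are asymmetric \emph{together with their differential} were
treated in~\cite[4.1.1, 4.2.5]{haha}. Correcting a homotopy by a geometric
series is a standard device of homological perturbation theory. Cooperads
which are asymmetric only as graded objects, subject to a filtration
condition on the differential, are studied by Le~Grignou and
Roca~i~Lucio~\cite{lr}. Our contribution is the observation that counting
the occurrences of $v$ makes any condition on the differential unnecessary.

\subsection{Plan of the Sections}
Section~\ref{prelim} contains the definitions, and Section~\ref{sec-main}
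the proof. In Section~\ref{appl} we recover a theorem of Berger and Fresse.

\section{Operads and their algebras: a reminder}
\label{prelim}

\subsection{Operads}
We write $C(k)$ for the category of unbounded complexes of $k$-modules, with
differentials of degree $+1$. Tensor products of graded modules and of
graded maps obey the Koszul sign rule. Operads are symmetric operads in
$C(k)$, with no restriction on the components of arity $0$ and $1$.

\subsubsection{}
An operad is \emph{standard cofibrant} if it is the union of a sequence which
starts with the initial operad and in which each term arises from the
previous one by adjoining free generators with prescribed differentials.
The \emph{cofibrant} operads are the retracts of these. This is equivalent to
the lifting property with respect to componentwise surjective
quasi-isomorphisms, see~\cite[1.2]{err}. We do not use a model structure on
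the category of all operads, which need not exist~\cite{err}.

\begin{defn}
An operad $\CO$ is \emph{graded asymmetric} if there are graded submodules
$\CT(n)\subseteq\CO(n)$, containing the unit and closed under the
compositions $\circ_i$, such that the action map
$\CT(n)\otimes k\Sigma_n\to\CO(n)$ is bijective for each $n\geq0$.
\end{defn}

Thus $\CO$, as a graded operad, is the operad $\CT^\Sigma$ induced by an
asymmetric (that is, non-symmetric) operad $\CT$. The differential is
\emph{not} required to preserve $\CT$.

\begin{exa}\label{free}
A standard cofibrant operad is graded asymmetric. Indeed, as a graded operad
it is free on a set of homogeneous generators. If $\CT$ is the free
asymmetric graded operad on the same set, then $\CT^\Sigma$ has the same
universal property.
\end{exa}

\subsection{Algebras}
Let $\Alg(\CO)$ be the category of $\CO$-algebras. It is complete and
cocomplete, and its filtered colimits are computed in $C(k)$. The free algebra
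on a complex $X$ is
$$F(\CO,X)=\bigoplus_{n\geq0}\CO(n)\otimes_{\Sigma_n}X^{\otimes n}.$$
Restriction of algebras along a map of operads $f$ is denoted by $f_*$.

For $j\in\mathbb Z$ let $W_j$ be the complex with a basis $w$, $v=dw$, where
$|w|=j$. In the terminology of~\cite{voa}, $\CO$ is an \emph{$H_1$-operad} if
$A\to A\sqcup F(\CO,W_j)$ is a quasi-isomorphism for all $A\in\Alg(\CO)$ and
all $j$.

\subsection{Transfer of model structures}\label{transfer}
The category $C(k)$ is a cofibrantly generated CMC whose weak equivalences
are the quasi-isomorphisms and whose fibrations are the surjections. The maps
$0\to W_j$ generate the acyclic cofibrations~\cite[2.3]{hov}.

As in the earlier proofs, the passage to a model structure is made by the
following general principle, see~\cite[2.5]{bm}. Let
$L:C(k)\rightleftarrows\mathcal A:G$ be an adjunction, where $\mathcal A$ is
complete and cocomplete and $G$ preserves filtered colimits. Suppose that $G$
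carries every transfinite composition of pushouts of the maps
$L(0)\to L(W_j)$ to a quasi-isomorphism. Then $\mathcal A$ is a CMC in which
$f$ is a weak equivalence (resp., a fibration) if and only if $G(f)$ is.

\section{Main theorem}
\label{sec-main}

\begin{thm}\label{main}
Let $\CO$ be a cofibrant operad or, more generally, a retract of a graded
asymmetric operad. For every $\CO$-algebra $A$ and every $j\in\mathbb Z$ the
map
$$A\longrightarrow A\sqcup F(\CO,W_j)$$
is a homotopy equivalence of complexes.

Consequently $\CO$ is an $H_1$-operad, and $\Alg(\CO)$ is a CMC whose weak
equivalences are the quasi-isomorphisms and whose fibrations are the
surjections.
\end{thm}

Cofibrant operads satisfy the more general hypothesis by Example~\ref{free}.
From now on we put $W=W_j$ and $B=A\sqcup F(\CO,W)$.

\subsection{Passing to a retract}\label{retract}
Let $\alpha:\CO\to\CO'$ and $\pi:\CO'\to\CO$ satisfy $\pi\alpha=\id$, and put
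$B'=\pi_*A\sqcup F(\CO',W)$. The universal properties of $B$ and $B'$ give
algebra maps $B\to\alpha_*B'$ and $B'\to\pi_*B$ compatible with the maps from
$A$ and $W$. Their composition is an $\CO$-algebra endomorphism of $B$ fixing
$A$ and $W$, hence the identity. So $A\to B$ is a retract in $C(k)$ of
$A\to B'$. A retract of a homotopy equivalence is a homotopy equivalence, so
we may assume that $\CO$ is graded asymmetric.

\subsection{Graded asymmetric case}

\begin{prop}\label{shape}
The complex $B$ is a direct sum of subcomplexes $B_m$, $m\geq0$, with the
following properties.

\textup{1.} $B_0=A$, and as a graded module $B_m=U_m\otimes W^{\otimes m}$
for some graded module $U_m$.

\textup{2.} The differential of $B_m$ is $d=\delta+\partial$, where
$\delta=\id\otimes\, d_{W^{\otimes m}}$ and $\partial$ preserves the number
of factors $v$.
\end{prop}

\begin{proof}
Put $X=A\oplus W$. As a graded module,
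$$F:=F(\CO,X)=\bigoplus_n\CT(n)\otimes X^{\otimes n}.$$
We write its decomposable tensors as $[t;x_1,\dots,x_n]$. By the universal
property, $B$ is the quotient of $F$ by the ideal generated by the kernel of
$F(\CO,A)\to A$. This kernel is spanned by the differences
$[t';a_1,\dots,a_q]-[1;t'(a_1,\dots,a_q)]$. So the ideal is spanned by the
elements
\begin{multline}\label{rel}
\pm[t\circ_it';\,x_1,\dots,x_{i-1},\,a_1,\dots,a_q,\,x_{i+1},\dots,x_n]\\
-[t;\,x_1,\dots,x_{i-1},\,t'(a_1,\dots,a_q),\,x_{i+1},\dots,x_n],
\end{multline}
where $t\in\CT(n)$, $t'\in\CT(q)$, $x_l\in X$, $a_l\in A$, and the sign comes
from moving $t'$ past $x_1,\dots,x_{i-1}$. In other words, $B$ is the cokernel
of the map $\rho:R\to F$ given by~\eqref{rel}, where
$$R=\bigoplus_{n,i,q}\CT(n)\otimes X^{\otimes(i-1)}\otimes
\bigl(\CT(q)\otimes A^{\otimes q}\bigr)\otimes X^{\otimes(n-i)}.$$

Expand each $X$ as $A\oplus W$ and move the factors $W$ to the right, keeping
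their order and using the Koszul rule. This gives
$$F=\bigoplus_mF_m\otimes W^{\otimes m},\qquad
R=\bigoplus_mR_m\otimes W^{\otimes m},$$
where $F_m$ and $R_m$ collect the remaining factors, with one summand for each
choice of the positions of the $W$'s. The two terms of~\eqref{rel} have
\emph{the same arguments from $W$ in the same order}. Hence
$\rho=\bigoplus\rho_m\otimes\id$, and
$$B=\bigoplus_mU_m\otimes W^{\otimes m},\qquad U_m=\coker\rho_m.$$
For $m=0$ this is the presentation of $A$ as a quotient of $F(\CO,A)$, so
$B_0=A$.

The differential of $F$ is the sum of the part $\delta$ induced by $d_W$ and
the part $\partial$ induced by $d_\CO$ and $d_A$. On
$F_m\otimes W^{\otimes m}$ one has $\delta=\id\otimes\, d_{W^{\otimes m}}$, so
$\delta$ descends to $B$; hence so does $\partial=d-\delta$. The map
$\partial$ may permute the arguments from $W$, since $d_\CO$ need not preserve
$\CT$. But it changes none of them, so it preserves both $m$ and the number of
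factors $v$.
\end{proof}

\begin{prop}\label{contr}
The complex $B_m$ is contractible for $m\geq1$.
\end{prop}

\begin{proof}
Define $s:W\to W$ by $s(v)=w$, $s(w)=0$, so that $d_Ws+sd_W=\id$. On
$B_m=U_m\otimes W\otimes W^{\otimes(m-1)}$ put $h=\id\otimes s\otimes\id$.
Then $\delta h+h\delta=\id$, and therefore
$$dh+hd=\id+N,\qquad N=\partial h+h\partial.$$
The map $h$ lowers the number of factors $v$ by one, and $\partial$ preserves
it. So $N$ lowers it by one, and $N^{m+1}=0$. Thus $dh+hd$ is invertible. It
commutes with $d$, so $h\circ(\id+N)^{-1}$ is a contracting homotopy.
\end{proof}

\subsection{End of the proof}
By Propositions~\ref{shape} and~\ref{contr}, the complex $B$ is the direct sum
of $A$ and a contractible complex. This proves the first assertion of
Theorem~\ref{main}.

The pushouts of $F(\CO,0)\to F(\CO,W_j)$ are exactly the maps
$A\to A\sqcup F(\CO,W_j)$. Their transfinite compositions are
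quasi-isomorphisms, because cohomology commutes with filtered colimits.
Now~\ref{transfer}, applied to $L=F(\CO,-)$ and the forgetful functor, gives
the model structure. \qed

\section{Application: the Barratt--Eccles operad}
\label{appl}

\subsection{}
Let $\CE$ be the Barratt--Eccles operad~\cite[1.1]{bf}. In degree $-r$ the
complex $\CE(n)$ has a basis of sequences $(\sigma_0,\dots,\sigma_r)$ in
$\Sigma_n$ with consecutive entries distinct, on which $\Sigma_n$ acts
diagonally. The composition
$(\sigma_0,\dots,\sigma_r)\circ_i(\tau_0,\dots,\tau_l)$ is a signed sum of
sequences beginning with $\sigma_0\circ_i\tau_0$. For an operad $\CQ$, let
$\CE\otimes\CQ$ be the operad with components $\CE(n)\otimes\CQ(n)$.

\begin{cor}[cf.~{\cite[3.1]{bf}}]
For any operad $\CQ$, the conclusions of Theorem~\ref{main} hold for
$\CE\otimes\CQ$ and for all its retracts.
\end{cor}

\begin{proof}
Let $\CT(n)\subseteq\CE(n)$ be spanned by the sequences with $\sigma_0=1$.
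The graded submodules $\CT(n)\otimes\CQ(n)$ contain the unit and are closed
under composition. Moreover $\CE(n)\otimes\CQ(n)$ is the direct sum of the
translates of $\CT(n)\otimes\CQ(n)$ by the elements of $\Sigma_n$. So
$\CE\otimes\CQ$ is graded asymmetric.
\end{proof}

Berger and Fresse obtain this model structure from an action of $\CE$ on
simplicial cochains. The argument above does not even use the formula for the
differential of $\CE$.

\begin{thebibliography}{99}

\bibitem{bf} C.~Berger, B.~Fresse, \emph{Combinatorial operad actions on
cochains}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004), 135--174.

\bibitem{bm} C.~Berger, I.~Moerdijk, \emph{Axiomatic homotopy theory for
operads}, Comment. Math. Helv. \textbf{78} (2003), 805--831.

\bibitem{fr} B.~Fresse, \emph{Props in model categories and homotopy
invariance of structures}, arXiv:0812.2738.

\bibitem{haha} V.~Hinich, \emph{Homological algebra of homotopy algebras},
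Comm. Algebra \textbf{25} (1997), 3291--3323.

\bibitem{voa} V.~Hinich, \emph{Virtual operad algebras and realization of
homotopy types}, J. Pure Appl. Algebra \textbf{159} (2001), 173--185.

\bibitem{err} V.~Hinich, \emph{Erratum to ``Homological algebra of homotopy
algebras''}, arXiv:math/0309453.

\bibitem{hov} M.~Hovey, \emph{Model categories}, Math. Surveys and Monographs
\textbf{63}, Amer. Math. Soc., 1999.

\bibitem{jy} M.~W.~Johnson, D.~Yau, \emph{On homotopy invariance for algebras
over colored PROPs}, arXiv:0906.0015.

\bibitem{lr} B.~Le~Grignou, V.~Roca~i~Lucio, \emph{Homotopical operadic
calculus in positive characteristic}, arXiv:2310.13095.

\bibitem{man} M.~A.~Mandell, \emph{Operads and operadic algebras in homotopy
theory}, arXiv:1912.13047.

\bibitem{sp} M.~Spitzweck, \emph{Operads, algebras and modules in general
model categories}, arXiv:math/0101102.

\end{thebibliography}

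\end{document}
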